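\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bl}{\operatorname{Bl}}

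\title{Classification of Hypersurfaces up to Wahl Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every smooth surface of sufficiently large degree in $\PP^3$ is connected to an elliptic surface by birational maps and $\QQ$-Gorenstein deformations of surfaces with Wahl singularities. The same holds, with no largeness condition, for double planes and for smooth ample divisors in $\PP^2\times\PP^1$ and $(\PP^1)^3$. Two of these surfaces are connected to each other exactly when they have the same geometric genus. This establishes a two-dimensional analogue of Reid's fantasy for them. As an application, their underlying $4$-manifolds are obtained from the elliptic surfaces $E(n)$ by rational blowdowns, blow-ups and the inverse operations.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A surface with cyclic quotient singularities can have smoothings of very different kinds. Koll\'ar and Shepherd-Barron \cite{KSB} explained this through P-resolutions. In the refined form of Behnke and Christophersen \cite{BC}, their theorem says that every smoothing comes, after base change, from a $\QQ$-Gorenstein smoothing of a partial resolution with only Wahl singularities. These are the singularities $\frac1{c^2}(1,ca-1)$ with $0<a<c$ coprime.

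Urz\'ua and Vilches \cite{UV} proposed to use this phenomenon to travel between components of the moduli space of surfaces. Their wormholes replace one extremal P-resolution by another and then smooth. The local side of this operation is now understood: there are at most two extremal P-resolutions \cite{HTU}, and Negrete \cite{Neg} classified the singularities that have two. We study the global question, with all P-resolutions allowed. Which smooth surfaces can be reached from each other through cyclic quotient singularities?

We call two surfaces \emph{Wahl equivalent} if they are joined by a chain of birational maps and $\QQ$-Gorenstein families with only Wahl singularities (Definition \ref{def:eq}). By \cite{KSB}, \cite{BC}, allowing arbitrary smoothings of surfaces with cyclic quotient singularities gives nothing more. In particular, the two ends of a wormhole are Wahl equivalent. The relation preserves $\chi(\OO)$, but not $K^2$ or the Kodaira dimension. Its basic step, a degeneration followed by a resolution, is the analogue for surfaces of a conifold transition. Reid \cite{Rei} suggested that such transitions connect all Calabi--Yau threefolds, and Green and H\"ubsch \cite{GH} connected the complete intersections in products of projective spaces.

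For surfaces, the closest earlier result is due to Lee and Park \cite{LP}. They obtained Horikawa surfaces from elliptic surfaces by smoothing two Wahl singularities, which realizes holomorphically a rational blowdown of Fintushel and Stern \cite{FS}. Wahl degenerations also change the multiple fibres of elliptic surfaces \cite{Kaw}, and they connect the components of the moduli space constructed by Manetti \cite{Man}. On the other hand, they can be very scarce: for Horikawa surfaces with $p_g\geq10$, the Lee--Park examples are the only stable degenerations with only T-singularities, not all Du Val \cite{MNU}.

We show that long chains of such degenerations reach much farther than a single one. Our approach has three parts.
\begin{enumerate}
\item A curve of multiplicity $c+1$ on a surface in a threefold can be traded for a curve of multiplicity $c$ and $c$ double curves (Proposition \ref{prop:split}).
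\item A rational double curve can be traded for isolated triple points (Proposition \ref{prop:points}).
\item Triple points move freely. We use them to store the geometric genus gained by enlarging a divisor class in one direction, and we spend them to shrink the class in another (Proposition \ref{prop:layer}).
\end{enumerate}
The local family behind (1) is known. It is a picture deformation in the sense of de Jong and van Straten \cite{dJvS}, and its monodromy is the daisy relation of \cite{EMV}. Rational blowdowns in the complement of a curve on a rational surface appear in \cite{FS}, \cite{FPS}, and the idea of lifting such degenerations to covers is used in \cite{Man}, \cite{LP}.

Let $E(k)$ be a smooth surface of tridegree $(2,2,k)$ in $(\PP^1)^3$. It is a simply connected elliptic surface without multiple fibres, and $\chi(\OO)=k$. We prove the following.

\begin{theorem}[= Theorem \ref{thm:prod}]\label{intro1}
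Let $S$ be $\PP^2$ or a Hirzebruch surface. Let $X$ be a smooth ample divisor in $S\times\PP^1$, or a double cover of $S$ with smooth ample branch curve. If $p_g(X)>0$, then $X$ is Wahl equivalent to $E(p_g(X)+1)$.
\end{theorem}

\begin{theorem}[= Theorem \ref{thm:P3}]\label{intro2}
There is an integer $d_0$ such that every smooth surface $X\subset\PP^3$ of degree $d\geq d_0$ is Wahl equivalent to $E(p_g(X)+1)$.
\end{theorem}

\begin{corollary}[= Corollary \ref{cor}]
Two surfaces as in Theorems \ref{intro1} and \ref{intro2} are Wahl equivalent if and only if they have the same geometric genus. As a smooth $4$-manifold, each is obtained from $E(p_g+1)$ by finitely many Fintushel--Stern rational blowdowns, blow-ups and inverses of these operations.
\end{corollary}

We do not compute $d_0$. Our chains change $K^2$, so their steps are not wormholes in the strict sense of \cite{UV}.

\subsubsection*{Summary of contents}
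Section 2 defines Wahl equivalence and collects facts on linear systems. Section 3 constructs the first degeneration and proves Theorem \ref{intro1}. Section 4 constructs the second degeneration and proves Theorem \ref{intro2}. Section 5 gives explicit chains and numerical checks.

\section{Preliminaries on Wahl equivalence and linear systems}

We work over $\mathbb C$, and $\DD$ is a sufficiently small disc with coordinate $\eps$. Line bundles are written additively and pull-backs are omitted. The exceptional divisor of a blow-up $\Bl_CP$ is $E_C$. \emph{Free} means base point free. The multiplicity of a linear system at a point is the least multiplicity of a member. A \emph{polarizing bundle} is the pull-back of a very ample line bundle by a birational morphism.

\begin{definition}\label{def:eq}
\emph{Wahl equivalence} is the equivalence relation on normal projective surfaces generated by the following two rules. Birational surfaces are equivalent. The fibres of a proper flat family $\mathcal X\to\DD$ are equivalent if $K_{\mathcal X}$ is $\QQ$-Cartier and the fibres are projective with at worst Wahl singularities.
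\end{definition}

By simultaneous resolution \cite[\S4.3]{KM}, the fibres may also have Du Val singularities. All these singularities are rational, so $\chi(\OO)$ of a smooth model is an invariant.

\begin{definition}
Let $L$ be a line bundle on a smooth projective threefold $P$. Let $p_1,\dots,p_n$ be distinct points such that $H^0(L)\to\bigoplus L/\fm_{p_i}^3L$ is surjective. A \emph{surface of type $(P,L,n)$} is an irreducible member of $|L-3\sum E_{p_i}|$, on the blow-up of such points, with only Du Val singularities.
\end{definition}

These surfaces are parametrized by an open subset of a projective bundle over an open subset of $P^n$. Hence they lie in one Wahl equivalence class, which we denote by $[P,L,n]$. An equality between two such symbols includes the assertion that surfaces of both types exist.

\begin{lemma}\label{lem:duval}
Let $P$ be a smooth projective threefold.
\begin{enumerate}
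\item If $C\subset P$ is a smooth curve and $[\Bl_CP,L-E_C,n]$ exists, then it equals $[P,L,n]$.
\item Suppose that a linear system on $P$ has no fixed component, is not composed with a pencil, and has multiplicity at most one at each point of an open set. Then its general member is irreducible and has only Du Val singularities on that set.
\end{enumerate}
\end{lemma}
\begin{proof}
A prime divisor $X\subset P$ has only Du Val singularities if and only if the pair $(P,X)$ is canonical \cite[\S7]{Kol}. In (1), we move the $n$ points off $E_C$, and then the blow-down is a crepant morphism of pairs. In (2), the base ideal locally contains the equation of a smooth divisor. So its order along any exceptional divisor is at most the discrepancy. Now apply Bertini's theorem on a log resolution.
\end{proof}

The next lemma allows us to carry triple points through all our constructions.

\begin{lemma}\label{lem:carry}
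Let $A$ be a polarizing bundle on $P$. Let $V\subset H^0(L)$ be a subspace containing $\tau H^0(NA)$, where $\tau\neq0$ and $N\geq8n^{1/3}+8$. For general points $p_1,\dots,p_n$, let $V'\subset V$ consist of the sections vanishing to order three at every $p_i$. Then $\tau H^0(NA)\to\bigoplus L/\fm_{p_i}^4L$ is surjective, the base ideal of $V'$ is that of $V$ times $\prod\fm_{p_i}^3$, and $V'$ is not composed with a pencil.
\end{lemma}
\begin{proof}
Let $r=\lceil2n^{1/3}\rceil$. Since $h^0(rA)\geq n$, there are sections $g_i$ of $rA$ vanishing at all the points except $p_i$. Using $g_i^4H^0(4A)$, we see that a section $g$ of $NA$ can have arbitrary $3$-jets at the $p_i$ and vanish at any further point $x$. So any $f\in V$ can be corrected to $f-\tau g\in V'$ with $g(x)=0$. As $\tau$ lies in the base ideal of $V$, Nakayama's lemma gives the claim at $x$. The remaining claims follow from the surjectivity on $3$-jets, or directly when $n=0$.
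\end{proof}

We use two results on surfaces. The second follows from the general position theorem \cite[p.~109]{ACGH}, applied to a general hyperplane section of the image.

\begin{theorem}[{\cite[Theorem III.1(a)]{Har}}]\label{thm:har}
Let $T$ be a nef line bundle on a smooth projective rational surface with $-K$ effective. If $-K\cdot T\geq2$, then $T$ is free and $H^1(T)=0$.
\end{theorem}

\begin{lemma}\label{lem:gp}
Let $T$ be a free line bundle on a smooth projective surface which defines a birational morphism. For $j\leq h^0(T)-3$ general points, $T-E_{p_1}-\dots-E_{p_j}$ is free.
\end{lemma}

\section{Classification of double covers and divisors in products}

This section has three steps.
\begin{enumerate}
\item Write a $\QQ$-Gorenstein smoothing of $\frac1{c^2}(1,c-1)$ as a blow-up (Lemma \ref{lem:daisy}).
\item Use it to split a multiple curve (Proposition \ref{prop:split}).
\item Iterate this on Hirzebruch surfaces (Lemma \ref{lem:move} and Theorem \ref{thm:prod}).
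\end{enumerate}

Let $t,y$ be analytic coordinates on a neighbourhood $U$ of a point $o$ of a smooth surface $S$. Fix $c\geq1$ and distinct numbers $\gamma_1,\dots,\gamma_c$. Put $I=(t,y)$ and $q=\prod(t-\gamma_iy)$. On $U\times\DD$ we define
\[
\fA=(q)+(y-\eps)I^c,\qquad \fB=(q,\,y-\eps).
\]
Note that $I^c\fB\subset\fA\subset I^c$. For $\eps\neq0$ these ideals specialize to $I^cI_{Z_\eps}$ and $I_{Z_\eps}$, where $Z_\eps$ consists of the $c$ points $(\gamma_i\eps,\eps)$. For $\eps=0$ they specialize to the complete ideals
\[
\fa=(q)+I^{c+1},\qquad \fb=(y,t^c).
\]
Let $\widetilde S$ be obtained by blowing up $o$, then the $c$ directions $t=\gamma_iy$, and then $c-1$ successive points on the strict transform of $y=0$. Denote the total exceptional classes by $e$, $e_i$ and $e_j'$. The ideals $\fa$ and $\fb$ define the divisors $ce+\sum e_i$ and $e+\sum e_j'$ on $\widetilde S$.

\begin{lemma}\label{lem:daisy}
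The quotients by $\fA^i\fB^j$ and by $\fA^iI^{cj}$ are flat over $\DD$ for all $i,j\geq0$. The blow-up $\mathcal S$ of $\fA\fB$ is a $\QQ$-Gorenstein family whose general fibre is the blow-up of $o$ and $Z_\eps$. Its central fibre $S_0$ is obtained from $\widetilde S$ by contracting the chain $[c+2,2,\dots,2]$ of length $c-1$ to a point $\frac1{c^2}(1,c-1)$. For $c=1$ the chain is empty.
\end{lemma}
\begin{proof}
Products of complete ideals on a smooth surface are complete, and a complete ideal with multiplicities $m_k$ has colength $\sum\binom{m_k+1}2$ \cite[Chapter 14]{HS}. So the colength of $\fa^i\fb^j$ is
\[
\binom{ci+j+1}2+c\binom{i+1}2+(c-1)\binom{j+1}2=\binom{ci+1}2+c\binom{i+j+1}2,
\]
which is also the colength for $\eps\neq0$. For $\fA^iI^{cj}$ both colengths are $\binom{c(i+j)+1}2+c\binom{i+1}2$. This proves flatness, and so the blow-up commutes with passing to fibres.

Thus $S_0$ is the blow-up of $\fa\fb$. It is normal, and it is obtained from $\widetilde S$ by contracting the exceptional curves orthogonal to $(c+1)e+\sum e_i+\sum e_j'$. For $c\geq2$ these are the strict transforms of $e,e_1',\dots,e_{c-2}'$. Finally, $c$ times the relative canonical divisor of $\mathcal S\to S\times\DD$ is the Cartier divisor defined by $\fA\fB^{c-1}$.
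\end{proof}

\begin{definition}
Let $S$ be projective. A line bundle $T$ on $S$ is \emph{admissible} if
\[
\widetilde T=T-(c+1)e-\sum e_i-\sum e_j'
\]
is free and $H^1(\widetilde T)=0$.
\end{definition}

If $T$ is admissible, then $H^0(T)\to T/\fa\fb T$ is surjective. By flatness, every section of $\widetilde T$ then extends to a family of sections of $T$ lying in $\fA\fB$. Moreover, $T-ce-2\sum_{p\in Z}E_p$ is free with $H^1=0$ for $Z=Z_\eps$, and hence for a general set $Z$ of $c$ points.

\begin{proposition}\label{prop:split}
Let $P$ be a smooth projective threefold containing $U\times\PP^1$ as an open subset. Let $C=\{o\}\times\PP^1$, and let $L$ be a line bundle with $L\cdot C>0$. Let $\mathcal V$ be the module of holomorphic families $f_\eps\in H^0(P,L)$ lying in $\fA\fB$. Assume:
\begin{enumerate}
\item[(a)] the sections $f_0$, for $f\in\mathcal V$, define a free system on the blow-up of $\fa\fb$;
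\item[(b)] either $n=0$, or $\mathcal V\supset\tau_\eps H^0(NA)$, where $A$ is a polarizing bundle on $\Bl_CP$, $\tau_0\neq0$ and $N\geq8n^{1/3}+8$.
\end{enumerate}
Then, for small $\eps\neq0$ and $B=Z_\eps\times\PP^1$,
\[
[\Bl_CP,\ L-(c+1)E_C,\ n]=[\Bl_{C\cup B}P,\ L-cE_C-2E_B,\ n].
\]
\end{proposition}
\begin{proof}
Let $\widetilde P\to P$ be the modification induced by $\widetilde S\to S$. Choose $n$ general points, and a general $f_0$ vanishing to order three at them. By (b), it extends to a family in $\mathcal V$ with the same vanishing. This family defines a Cartier divisor $\mathcal X$ in the blow-up of $P\times\DD$ along $\fA\fB$ and the $n$ constant sections. Over $U$, this blow-up is $\mathcal S\times\PP^1$.

By (a) and Lemma \ref{lem:carry} on $\widetilde P$, the fibre $X_0$ is a general member of a free system. It is irreducible, because that system is ample on $e_1\times\PP^1$. It is smooth away from the singular curve of $S_0\times\PP^1$, and its equation has simple zeros on that curve. At these zeros $\mathcal X\to\mathcal S$ is \'etale. Therefore $\mathcal X$ is a $\QQ$-Gorenstein smoothing of a surface with Wahl singularities.

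The general fibre has the type on the right. The pull-back of $X_0$ to $\widetilde P$ resolves its Wahl singularities, and Lemma \ref{lem:duval}(1), applied $2c-1$ times, identifies its class with the one on the left.
\end{proof}

\begin{remark}\label{rem:general}
Adding terms of high order to $t$ and $y$ does not change $\fa$ or $\fb$, but it moves $Z_\eps$ over an open set of configurations. So we may assume that $Z_\eps$ is general.
\end{remark}

Fix $r\geq2$ and $\nu\in\{0,1\}$. Let $\rho$ be a fibre of $\FF_\nu$, and let $\sigma$ be a section with $\sigma^2=-\nu$. For an ample line bundle $M$ put $w=M\cdot\rho$ and $b=M\cdot\sigma$. On the blow-up $S_\delta$ of $\delta$ distinct points, put $M_\delta=M-2\sum E_{p_i}$. The configurations with $H^1(M_\delta)=0$ form an irreducible family. Hence the class
\[
X(M,\delta)=[S_\delta\times\PP^1,\ M_\delta\boxtimes\OO(r),\ 0]
\]
does not depend on the choice of such a configuration.

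\begin{lemma}\label{lem:move}
Let $(F,G)$ be $(\rho,\rho)$ or $(\sigma,\sigma+\nu\rho)$. If $K+M-\delta G$ is nef and $M\cdot F\geq3+F^2$, then
\[
X(M,\delta)=X(M+F,\ \delta+M\cdot F-1).
\]
\end{lemma}
\begin{proof}
Take a general curve $\Gamma\in|-K-F|$, general points $p_1,\dots,p_\delta\in\Gamma$, and a general member $G_i\in|G|$ through each $p_i$. If $F^2=0$, we also blow up a general point $p_0\in F$ and subtract $E_{p_0}$ from $M_\delta$. Now $F$ is a $(-1)$-curve on which the line bundle has some degree $c+1\geq2$. Contract $F$ to a point $o\in S$, so that the line bundle is $T-(c+1)e$ for some $T$ on $S$. Let $y=0$ be a branch of $\Gamma$ at $o$, and let the $\gamma_i$ be general.

We claim that $T$ is admissible. The surface $\widetilde S$ has an effective anticanonical divisor $\widetilde D$, made of the strict transforms of $F$ and $\Gamma$ and of exceptional curves. We have
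\[
\widetilde T=\widetilde D+\sum_{i\geq1}(G_i-E_{p_i})+(K+M-\delta G).
\]
The class $\widetilde T$ is nonnegative on $F$ and on the exceptional curves, and it has degree $M\cdot G-2\geq0$ on $G_i-E_{p_i}$. Its degree on the strict transform of $\Gamma$ is $M\cdot\Gamma-2\delta-(c-1)$. This is at least $6$:
\begin{itemize}
\item if $F=\rho$, then $M\cdot\Gamma=2b+(\nu+1)w$, $\delta\leq b+\nu-2$ and $c=w-2$;
\item if $F=\sigma$, then $M\cdot\Gamma=b+(\nu+2)w$, $\delta\leq w-2$ and $c\leq b-1$.
\end{itemize}
So $\widetilde T$ is nef with $-K\cdot\widetilde T\geq6$, and Theorem \ref{thm:har} proves the claim.

Apply Proposition \ref{prop:split} to $T\boxtimes\OO(r)$ with $n=0$. By Lemma \ref{lem:duval}(1), the left side is $X(M,\delta)$. The class $T-ce$ is $M_\delta+F$ if $F^2=-1$, and $M_\delta+F-2E_{p_0}$ if $F^2=0$. In both cases the right side has $M\cdot F-1$ new double points. Admissibility gives the vanishing of $H^1$ on both sides.
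\end{proof}

\begin{theorem}\label{thm:prod}
Let $S$ be $\PP^2$ or a Hirzebruch surface. Let $X$ be a smooth ample divisor in $S\times\PP^1$, or a double cover of $S$ with smooth ample branch curve. If $p_g(X)>0$, then $X$ is Wahl equivalent to $E(p_g(X)+1)$.
\end{theorem}
\begin{proof}
For $M$ ample, a general member of $|M\boxtimes\OO(2)|$ is a double cover with smooth branch curve in $|2M|$, and all such covers are deformation equivalent. So we may assume $X\in|M\boxtimes\OO(r)|$. Then $X$ has irregularity zero and $p_g(X)=g(r-1)$, where $g$ is the sectional genus of $M$. In particular $g\geq1$ and $r\geq2$.

We may assume $S=\FF_\nu$ with $\nu\in\{0,1\}$. Indeed, for $\PP^2$ we blow up a point and use Lemma \ref{lem:duval}(1), and any other Hirzebruch surface deforms to $\FF_0$ or $\FF_1$ together with $M$ and its sections. Since $g\geq1$, we have $w\geq2$ and $b+\nu\geq2$. If $\nu=0$, we order the rulings so that $b\geq w$.

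Start from $(w,b,\delta)=(w,b,0)$. While $w\geq3$, apply the following rule. It preserves the inequalities above, as well as $0\leq\delta\leq w+b+\nu-4$.
\begin{itemize}
\item If $\delta\leq b+\nu-2$, apply Lemma \ref{lem:move} with $F=\rho$. This gives $(w,b+1,\delta+w-1)$.
\item Otherwise $\delta'=\delta-(b+\nu-1)$ satisfies $0\leq\delta'\leq w-3$. Lemma \ref{lem:move} applies to $(M-\sigma,\delta')$ with $F=\sigma$, and reading it backwards gives $(w-1,b+\nu,\delta')$.
\end{itemize}
The first step increases $\delta-b$, and the second decreases $w$. So the process stops, and it stops with $w=2$ and $\delta=0$.

If $\nu=1$, we now make an elementary transformation to $\FF_0$ at a general point $p$. The free class $M-E_p$ has degree one on both $(-1)$-curves involved, so Lemma \ref{lem:duval}(1) applies to both contractions. Thus $X$ is equivalent to a smooth surface of tridegree $(2,b',r)$, and $b'=g+1$ by the invariance of $\chi$. Finally, we apply the same argument to the last two factors of $(\PP^1)^3$. This gives tridegree $(2,2,g(r-1)+1)$.
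\end{proof}

\section{Classification of surfaces of large degree}

We connect a surface in $\PP^3$ to a surface in $(\PP^1)^3$ as follows.
\begin{enumerate}
\item Construct a degeneration in which triple points collide onto a double curve (Lemma \ref{lem:local}), and globalize it (Proposition \ref{prop:points}).
\item Combine it with Proposition \ref{prop:split} to add a quadric to a divisor class (Proposition \ref{prop:layer}).
\item Use this move to cross the nef cone of a common blow-up of $\PP^3$ and $(\PP^1)^3$ (Theorem \ref{thm:P3}).
\end{enumerate}

Let $c\geq2$. We add a third coordinate $z$ to the notation of Section 3, and put $\fm=(t,y,z)$ and $\fk=(y,z,t^c)$. Define
\[
\JJ=(\fA+zI^c)(\fB+(z))^2,\qquad\text{so that}\qquad \JJ_0=((q)+\fm I^c)\,\fk^2 .
\]
For $\eps\neq0$, the ideal $\JJ_\eps$ is $I^c$ times the cubes of the maximal ideals of the $c$ points $Z_\eps\times\{0\}$.

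Let $\Omega$ be the blow-up of $I$ in a neighbourhood of the origin, and let $F\subset\Omega$ be the fibre over the origin. Let $x_i$ and $x_\infty$ be the points $t=\gamma_iy$ and $y=0$ of $F$. We identify $I^c$ with the sections of a line bundle of degree $c$ on $F$. The sections vanishing to order three along $F$ form $\fm^3I^c$.

\begin{definition}
Write $f\in\JJ_0$ as $q\,\Phi(y,z,t^c)+g$, with $\Phi$ a quadratic form and $g\in\fm I^c\fk^2$. We call $f$ \emph{nondegenerate} if the following open conditions hold:
\begin{itemize}
\item $\Phi$ has rank three, $\Phi(y,z,0)$ has rank two, and $\Phi(0,1,0)\neq0$;
\item on $\Omega$, the cubic tangent cone of $f$ at each $x_i$ is irreducible.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:local}
Let $f\in\JJ$ with $f_0$ nondegenerate. The following hold near the preimage of the origin.
\begin{enumerate}
\item The quotients by all powers of $\JJ$ are flat over $\DD$. The Cartier divisor $\mathcal X$ defined by $f$ in the blow-up of $\JJ$ is a $\QQ$-Gorenstein smoothing of $X_0$, whose only singularities are two points $\frac1{c^2}(1,c-1)$.
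\item The surface defined by $f_0$ in $\Omega$ is double along $F$, and its strict transform in $\Bl_F\Omega$ has only Du Val singularities.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $I^c\fB\subset\fA$, the coefficient of $z^k$ in $\JJ^j$ is $\fA^j\fB^{2j-k}$ for $k\leq2j$, it is $\fA^{3j-k}I^{c(k-2j)}$ for $2j\leq k\leq3j$, and it is $I^{cj}$ afterwards. So Lemma \ref{lem:daisy} gives flatness, and the central fibre of the blow-up is the blow-up of $\JJ_0$. Let $u$ be one of its points over the origin.

Suppose that an element of $\fm I^c$ generates $(q)+\fm I^c$ at $u$. Then $I$ and $\fm$ are invertible at $u$, and $u$ lies over some $x_i$. Near $x_i$ we have $\JJ_0\OO_\Omega=I^c\fm_{x_i}I_F^2$. So $u$ is a point of the exceptional plane of $\Bl_{x_i}\Omega$, different from the direction of $F$. The surface $X_0$ cuts this plane in an irreducible cubic, whose only singular point is that direction. Hence $X_0$ has no singularity at $u$.

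Otherwise $q$ is a generator, and $\fm I^c/q$ vanishes at $u$. If neither $y$ nor $t^c$ generates $\fk$ at $u$, then $f_0/qz^2$ has the value $\Phi(0,1,0)$, so $u\notin X_0$. In the remaining case, $u$ lies in a chart where some $\beta\in\fB$ generates $\fB+(z)$. Because $\beta I^c\subset\fA$, this chart is open in $\mathcal S\times\mathbb A^1$, with coordinate $z/\beta$ on $\mathbb A^1$. The point $u$ lies on $e'_{c-1}\times\mathbb A^1$. This surface has homogeneous coordinates $[y:z:t^c]$, and $X_0$ cuts it in the smooth conic $\Phi=0$. So $X_0$ is smooth there, except over the Wahl point of $S_0$, where $t^c/y=0$. Over that point the equation $\Phi(1,z/y,0)$ has two simple roots, and at them $\mathcal X\to\mathcal S$ is \'etale.

(2) Away from $x_\infty$, put $x=t/y$. The equation is $q(x,1)\Phi(y,z,0)+\Psi$, up to terms of order four in $(y,z)$, where $\Psi$ is cubic in $(y,z)$. The first term defines a nodal curve on $E_F$. The form $\Psi$ does not vanish at its nodes, because the cubics are irreducible. So the strict transform is smooth there.

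Over $x_\infty$, the strict transform lies in the chart $y=t\xi$, $z=ts$, since $\Phi(0,1,0)\neq0$. Its equation is a unit times $\Phi(\xi,s,t^{c-1})$, modulo $t(\xi,s,t^{c-1})^2$. This is an $A_{2c-3}$ singularity.
\end{proof}

Now let $L$ be a line bundle on a smooth projective threefold $P$. We consider curves $F\subset P$ of two types.
\begin{itemize}
\item[(I)] $F$ is a fibre of the exceptional divisor $\Sigma$ of the blow-up of a smooth curve in a smooth threefold. We put $c=L\cdot F$ and $\mathcal L=L$.
\item[(II)] $F=\{p\}\times\PP^1$ in an open set $U\times\PP^1$. We are also given a smooth curve $\ell\subset P$ which, near $F$, is a curve $\ell_0\times\{0\}$ with $p\in\ell_0$. We put $\Sigma=\ell_0\times\PP^1$, $c=L\cdot F-1$ and $\mathcal L=L\otimes I_\ell$.
\end{itemize}
A polarizing bundle $A$, with morphism $\varphi$, is \emph{adapted to $F$} in either of two cases. In the first, $A\cdot F\leq3$ and $\varphi$ is an isomorphism at a general point of $F$. In the second, $F$ has type (I), and over a neighbourhood of $\varphi(F)$ the map $\varphi$ is the blow-down of $\Sigma$ to a curve of degree at most three.

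\begin{proposition}\label{prop:points}
Let $c\geq2$ and $V=H^0(\mathcal L)$. Let $V_3\subset V$ consist of the sections vanishing to order three along $F$. Assume:
\begin{enumerate}
\item[(a)] every section of $\mathcal L$ defined near $F$ agrees modulo $I_F^3L$ with an element of $V$;
\item[(b)] $V_3\subset H^0(L)$ has no fixed component, and has multiplicity at most one outside $F$;
\item[(c)] $V\supset\tau H^0(NA)$, where $A$ is adapted to $F$, $\tau|_F\neq0$ and $N\geq40(c^{1/2}+n^{1/3})$.
\end{enumerate}
Then $[\Bl_FP,\ L-2E_F,\ n]=[P,\ L,\ n+c]$.
\end{proposition}
\begin{proof}
\textbf{Step I: the local model.} In type (I), put $P^+=P$. A neighbourhood of $F$ is then $\Omega$, and $V\to I^c/\fm^3I^c$ is surjective by (a).

In type (II), put $P^+=\Bl_\ell P$. Choose coordinates $u,v$ on $U$ and $\zeta$ on $\PP^1$ with $\ell=\{u=\zeta=0\}$, and put $w=u/\zeta$. A neighbourhood of the strict transform of $F$ is the blow-up $\Omega$ of $I=(u,w)$ in the coordinates $u,w,v$. A local section $ug_0+\zeta g_1+\dots+\zeta^{c+1}g_{c+1}$ of $\mathcal L$, with $g_k\in\OO_U$, corresponds to
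\begin{equation}\label{eq:elem}
w^{c+1}g_0+w^cg_1+uw^{c-1}g_2+\dots+u^cg_{c+1}\in I^c .
\end{equation}
So the image of $V$ in $I^c/\fm^3I^c$ is the hyperplane $\Lambda$ spanned by all monomials except $w^{c+2}$. In both types $V_3=V\cap\fm^3I^c$.

\textbf{Step II: the choice of coordinates.} Let $x_\infty$ be a general point of $F$. Since $A$ is adapted, there are sections $s_0,\dots,s_3$ of $4A$, with $s_0(x_\infty)\neq0$, with the following properties. Put $t'=s_1/s_0$, $y'=s_2/s_0$ and $z'=s_3/s_0$. Then $t',\ y'/t',\ z'$ are coordinates centred at $x_\infty$, the curve $F$ is $\{t'=z'=0\}$, and the $t'$-axis is transversal to $\Sigma$. To find these sections, use cubic equations of $\varphi(F)$, or of $\varphi(\Sigma)$ in the second case, and linear forms.

Put $k=\lceil\sqrt{2c}\,\rceil$ and $z''=z'-t'^k$, and let $\Gamma$ be the arc $y'/t'=z''=0$. Choose the coordinates of the local model so that $\Gamma=\{y=z=0\}$, and take the $\gamma_i$ general. We claim that
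\begin{equation}\label{eq:onto}
V_3\longrightarrow\fm^3I^c/\fm I^c\fk^2\quad\text{is surjective.}
\end{equation}
Comparing monomials gives $\fm^3I^c\cap(y,z)^2=\fm I^c(y,z)^2$. So the target is a quotient of $I_F^3/(I_F^3\cap I_\Gamma^2)$, computed at $x_\infty$, in which the elements of order at least $2c+3$ vanish. Modulo such elements, the latter space is spanned by
\[
t'^i\cdot t'^3,\qquad t'^i\cdot t'^2y',\qquad t'^i\cdot t'^2z''\qquad(0\leq i<2c).
\]
Write $i=i_1+ki_2$ with $0\leq i_1,i_2<k$, and replace $t'^i$ by $t'^{i_1}z'^{i_2}$. This does not change the last two families modulo $I_\Gamma^2$, and it changes the first by elements in the span of the third. We obtain polynomials of degree at most $3k$ in $t',y',z'$ which vanish to order three along $F$. Now (c) proves \eqref{eq:onto}.

The sections used for \eqref{eq:onto} can also be chosen to vanish to order two at any given point $x\notin F$. It suffices to include the square of a section of $A$ that vanishes at $x$ and not at $x_\infty$.

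\textbf{Step III: a nondegenerate section.} Modulo $\fm^3I^c$, the ideal $\JJ_0$ is spanned by $qy^2$, $qyz$ and $qz^2$. In type (II), our general choices ensure that neither $q$ nor $y$ vanishes in the direction of the $w$-axis, so $qy^2\notin\Lambda$. By \eqref{eq:onto}, the map $V\to I^c/\JJ_0$ is therefore surjective in both types. Let $W$ be its kernel.

Take general linear forms $l_1,l_2$ in $y,z$, except that in type (II) we require $l_1$ to vanish in the direction of the $w$-axis. Neither is proportional to $y$, and $ql_1l_2$ lies in the image of $V$. By \eqref{eq:onto}, any $\Phi$ with $\Phi(y,z,0)=l_1l_2$ comes from an element of $W$. By (c), we may add $\tau$ times any cubic form in $y',z''$ without changing $\Phi$. Since $y',z''$ generate $I_F$ at the $x_i$, we can make the tangent cones irreducible. So the general element of $W$ is nondegenerate.

By (b) and the last paragraph of Step II, $W$ has no fixed component and has multiplicity at most one outside $F$. It contains $\tau s_2^4H^0((N-16)A)$, and adding these sections does not affect nondegeneracy. Lemmas \ref{lem:carry} and \ref{lem:duval}(2) now give a nondegenerate $f_0\in W$ with triple points at $n$ general points $p_i$. After these are blown up, its divisor $X$ is irreducible and has only Du Val singularities outside $F$.

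\textbf{Step IV: the degeneration.} In type (II) we must first examine $X$ along $\ell$. The coefficient of $vw^{c+1}$ in $ql_1l_2$ is nonzero. By \eqref{eq:elem}, the quadratic part of $f_0$ at $(p,0)$ is $u(\alpha u+\beta v)$ with $\beta\neq0$. So $X$ has normal crossings there, and its strict transform in $\Bl_FP$ is smooth over $(p,0)$. In the chart $\zeta=u\eta$ of $P^+$, the equation $f_0/u$ has $v$-derivative $\beta$ along the fibre over $(p,0)$. The remaining point of that fibre lies on the strict transform of $F$. Over the rest of $\ell$ the blow-up is crepant, because $X$ has multiplicity one along $\ell$. Thus the strict transform of $X$ in $P^+$ also has only Du Val singularities outside $F$.

In both types, Lemma \ref{lem:local}(2) now shows that $X$ is birational to a surface of type $(\Bl_FP,L-2E_F,n)$. The module $I^c/\JJ$ is finite and flat over $\DD$, and the map
\[
V\longrightarrow I^c/\JJ_0\ \oplus\ \bigoplus L/\fm_{p_i}^3L
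\]
is surjective. So it stays surjective for small $\eps$, and $f_0$ extends to a family in the kernel. In $P^+\times\DD$, replace $\Omega\times\DD$ by the blow-up of $\JJ$, and blow up the $n$ constant sections. By Lemma \ref{lem:local}(1), we obtain a proper $\QQ$-Gorenstein family of surfaces with Wahl and Du Val singularities. The central fibre is birational to $X$, and it is projective because its singularities are rational \cite{Art}. The general fibre lies in the blow-up of $P^+$ at $n+c$ points. Its class is $[P,L,n+c]$, where in type (II) we use Lemma \ref{lem:duval}(1).
\end{proof}

We will check these hypotheses on one surface. Let $S$ be the blow-up of $\PP^2$ at the three coordinate points, and let $o=[1:1:1]$. Let $\lambda$ be the class of a line, and let $\lambda'$ be its image under the standard Cremona involution.

\begin{lemma}\label{lem:dp}
Let $T=\alpha\lambda+\beta\lambda'$, with $\alpha,\beta\geq0$ and $\alpha+\beta\geq c+2\geq3$. Let $Z$ be a set of $c$ general points, let $p\in Z$ and $Z'\subset Z\smallsetminus\{p\}$, and put $T'=T-ce-2\sum_{x\in Z'}E_x$.
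\begin{enumerate}
\item $T$ is admissible, for coordinates $t,y$ that do not depend on $T$.
\item Sections of $T'$ realize all $2$-jets at $p$.
\item Suppose that $\alpha+\beta>c+2$, or that $\alpha\beta>0$ and $c\geq13$. Then the sections of $T'$ vanishing to order three at $p$ have no other common zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $y=0$ be a branch of an irreducible anticanonical curve with a node at $o$. Then $-K_{\widetilde S}$ is effective and $-K\cdot\widetilde T=3(\alpha+\beta-c)\geq6$. By Theorem \ref{thm:har}, it remains to show that $\widetilde T$ is nef. By convexity and symmetry, we may assume $T=(c+2)\lambda$. If $\tilde e$ is the strict transform of $e$, then
\[
\widetilde T=\tilde e+(c+2)(\lambda-e)-\sum_{j\geq2}e'_j .
\]
This class is effective, with support on exceptional curves and on the tangent line to $y=0$. A branch of an irreducible nodal cubic has contact exactly two with its tangent line. Hence $\widetilde T$ is nonnegative on that line, and so it is nef.

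For (2) and (3) we may assume $Z'=Z\smallsetminus\{p\}$. Indeed, omitting points only enlarges the system, and the omitted points are general, so they are not base points. The pencils $\lambda-e$ and $\lambda'-e$ present $\Bl_oS$ as the blow-up of $\PP^1\times\PP^1$ at three general points. If $\alpha+\beta=c+2$, then $T'$ becomes the system of bidegree $(w,b)=(\alpha+2,\beta+2)$ with $\mu-1$ general double points, where $\mu=c+3=w+b-3$.

(2) We may assume $\alpha+\beta=c+2$. Write $(w,b)$ as the sum of $(\lfloor w/2\rfloor,\lceil b/2\rceil)$ and $(\lceil w/2\rceil,\lfloor b/2\rfloor)$. Both summands are very ample, and both have $h^0\geq\mu+2$, since $h^0(i,j)\geq2(i+j)$ for $i,j\geq1$. So their sections through the $\mu-1$ points realize all $1$-jets at $p$. The products realize all $2$-jets.

(3) Suppose $\alpha+\beta>c+2$, and say $\alpha>0$. Then $T'-\lambda-2E_p$ is free by (1), and we multiply by the lines through $p$. Otherwise we may assume $3\leq w\leq b$ and $\mu\geq16$. Write $(w,b)=T_1+T_2$, where
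\[
T_1=(\lfloor w/2\rfloor,\lceil b/2\rceil+1),\qquad T_2=(\lceil w/2\rceil,\lfloor b/2\rfloor-1).
\]
Then $h^0(T_1)\geq\mu+4$. Also $h^0(T_2)\geq\frac32\mu-3\geq\mu+5$, since $h^0(i,j)\geq3(i+j-1)$ for $i,j\geq2$. The bundle $T_2-2E_p$ is free and defines a birational morphism. By Lemma \ref{lem:gp}, $T_1$ stays free after imposing all $\mu$ points, and $T_2-2E_p$ stays free after imposing the other $\mu-1$. Multiplying sections proves (3).
\end{proof}

Let $Y$ be the blow-up of $\PP^3$ along three skew lines $\ell_1,\ell_2,\ell_3$, with exceptional divisors $E_i$. Let $H$ be the class of a plane, and put $H_i=H-E_i$. The three pencils $|H_i|$ present $Y$ as the blow-up of $(\PP^1)^3$ along the small diagonal \cite[Table 4, No.~6]{MM}. The exceptional divisor is the strict transform $Q=H_1+H_2+H_3-H$ of the quadric through the three lines. For $h,a_i\geq0$ the class $hH+\sum a_iH_i$ is free. In $\PP^3$ it has degree $h+\sum a_i$ and multiplicity $a_i$ along $\ell_i$. In $(\PP^1)^3$ it has degrees $h+a_i$ and multiplicity $h$ along the diagonal.

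\begin{proposition}\label{prop:layer}
Let $d$ be sufficiently large and $0\leq n\leq18d^2$. Consider the following cases, in which all coefficients are at most $d$.
\begin{enumerate}
\item $P=Y$, $R=Q$ and $L=hH+\sum a_iH_i$, with $h\geq2$ and $a_1=a_2=a_3=a\geq1$.
\item $P=Y$, $R=E_3$ and $L=hH+\sum a_iH_i$, with $h,a_1,a_2\geq2$ and $a_3\geq3$.
\item $P=(\PP^1)^3$, $R$ is a fibre of a projection to $\PP^1$, and the three degrees of $L$ are at least $d/7$.
\end{enumerate}
In cases (1) and (2), assume that $h\geq d/5$ or that all $a_i\geq d/5$. Let $g$ be the genus of a smooth curve in the class $L|_R$. Then
\[
[P,L,n]=[P,L+R,n+g].
\]
In case (1) with $h=2$, the right side is to be replaced by $[(\PP^1)^3,\OO(a+2,a+2,a+2),n+g]$.
\end{proposition}
\begin{proof}
\textbf{Step I: a fibred model.} In cases (1) and (2), $R$ is the exceptional divisor over a curve $C$, which is the diagonal or $\ell_3$. The degree of $L$ on the fibres of $R\to C$ is $c+1$, where $c=h-1$ or $c=a_3-1$. We choose \emph{vertices} on $C$. In case (1) they are $(0,0,0)$ and $(\infty,\infty,\infty)$. In case (2) there is one vertex, which we take as the origin of affine coordinates in which $\ell_3$ is the diagonal.

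Let $P_1$ be obtained from $Y$ by contracting $R$ to $C$ and blowing up the vertices. Let $D$ be the union of the exceptional planes, and put $L_1=(L+(c+1)R)-(c+2)D$. The closures of the lines through the origin near $C$ form an open set $U\times\PP^1\subset P_1$, where $U$ is a neighbourhood of $o\in S$. Let $F_j\subset Y$ be the fibres of $R$ over the vertices.

In case (3), we take for $P_1$ and $L_1$ the threefold and the line bundle in the proof of Lemma \ref{lem:move}, with $\nu=\delta=0$ and $F=\rho$. We put $F_1=\{p_0\}\times\PP^1$.

In all cases, $\Bl_CP_1$ is the blow-up of $P$ along the curves $F_j$. Its exceptional divisor is $D$ (this defines $D$ in case (3)), and
\begin{equation}\label{eq:classes}
L_1-(c+1)E_C=L-D,\qquad L_1-cE_C=L+R-2D .
\end{equation}

In cases (1) and (2) we split polynomials into homogeneous parts. In case (1), put $m=h+a$. Then $L_1$ is free, and $H^0(L_1)=\bigoplus H^0(S,T_k)$ for $c+2\leq k\leq3m-c-2$, where
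\[
T_k=\begin{cases}k\lambda&k\leq m,\\ (2m-k)\lambda+(k-m)\lambda'&m\leq k\leq2m,\\ (3m-k)\lambda'&k\geq2m.\end{cases}
\]
In case (2), $L_1$ is the sum of the free bundle $a_1H_1+a_2H_2$ and a free bundle $L'$. Here $H^0(L')=\bigoplus H^0(S,T_k)$, with $T_k=k\lambda$ for $c+2\leq k\leq c+h+1$. In this case we always use products of sections of these two bundles. Lemma \ref{lem:dp} applies to every $T_k$.

We will use the following observation.
\begin{itemize}
\item[$(\dagger)$] If a subspace of $H^0(S,T_k)$ has no base points outside a finite set $\Theta\subset U$, then outside $\Theta\times\PP^1$ it has the same multiplicities on $P_1$ as $H^0(S,T_k)$.
\end{itemize}
Indeed, the multiplicity at such a point is a valuation. Its centre on $S$ is not in $\Theta$, because $U\times\PP^1\to U$ is proper. So some section in the subspace generates $T_k$ at that centre.

\textbf{Step II: the auxiliary sections.} In cases (1) and (2), let $A=H$ if $h\geq d/5$, and $A=\sum H_i$ otherwise. In case (3), let $A=\OO(1,1,1)$. Put $N=\lfloor d/20\rfloor$, so that $L+R-2NA$ is free. Below, the curves have degree $O(d)$ and there are $O(d^2)$ triple points. So for large $d$, the integer $N$ satisfies the bounds in Propositions \ref{prop:split} and \ref{prop:points}.

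Each section $\tau$ will be a general section of $L+R-2NA$ times a section of $NA$. We impose vanishing on the second factor in two ways. To vanish along $F_j$, whose image is a point or a line, we use a section of $A$. To vanish along fibres of $U\times\PP^1$ over at most $d$ points, we use the pull-back of a curve of degree $O(\sqrt d)$. A bounded number of such factors fits into $NA$ when $d$ is large.

\textbf{Step III: splitting $C$.} We apply Proposition \ref{prop:split} to $(P_1,L_1)$. Condition (a) follows from Lemma \ref{lem:dp}(1) and $(\dagger)$, and in case (3) from the proof of Lemma \ref{lem:move}. For (b), note that the quotient by $\fB$ is free of rank $c$ over $\DD$. So $\fB$ contains the equation of a family of curves of degree $O(\sqrt d)$ which is nonzero at $\eps=0$. We include its square in $\tau_\eps$, together with double vanishing along the $F_j$. Then $\tau_\eps H^0(NA)\subset I^c\fB^2\subset\fA\fB$.

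By \eqref{eq:classes}, Lemma \ref{lem:duval}(1) and Remark \ref{rem:general}, we obtain
\[
[P,L,n]=[\Bl_{C\cup B}P_1,\ L+R-2D-2E_B,\ n],
\]
where $B=Z\times\PP^1$ and $Z$ is a general set of $c$ points.

\textbf{Step IV: removing $B$.} We remove the curves $F=\{p\}\times\PP^1$, for $p\in Z$, one at a time, using type (II) of Proposition \ref{prop:points}. The threefold is the blow-up of $P_1$ along $C$ and the curves over the remaining points $Z'$. Call the line bundle $L_2$. The bundle $A$ is adapted to $F$, because $F$ is general in a covering family and $A\cdot F\leq3$.

In cases (1) and (2), let $\ell$ be the strict transform of the line $\overline{op}$ in the exceptional plane over the origin. Condition (c) follows from Step II, with $\tau$ vanishing to order three along the $F_j$ and to order two over $Z'$.

By Lemma \ref{lem:dp}(2), the map $H^0(L_2)\to H^0(L_2/I_F^3L_2)$ is surjective. In case (2) we use here that the sections of $a_1H_1+a_2H_2$ restrict to a complete system on $F$. Since $L_2\cdot\ell=2$, a section whose restriction to $\ell$ vanishes to order three at $p$ vanishes on $\ell$. This proves (a), and it shows that $V_3=H^0(L_2\otimes I_F^3)$.

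For (b), call $T_k$ \emph{extreme} if it is $(c+2)\lambda$ or $(c+2)\lambda'$. Lemma \ref{lem:dp}(3) applies to all the other $T_k$. Its second alternative is needed only in case (1) with $a=1$, and then $c\geq d/5-1$. The non-extreme summands form the system $D+|L_1-D|$ in case (1), and $D+|L'-D|$ in case (2). By Lemma \ref{lem:dp}(3) and $(\dagger)$, the multiplicity of $V_3$ outside $F$ is at most that of this system. Its moving part is free, except in case (1) with $a=1$. Then the base locus consists of the six coordinate axes through the vertices, on which $L_1$ has degree zero.

Each extreme summand meets $V_3$ in dimension at least $(3c+6)-3(c-1)-6=3$. So no component of $D$ is fixed. Since $Z$ is general, the three coordinate points are not base points of the corresponding plane system. So when $a=1$ the axes are disjoint from the base locus of $V_3$. This proves (b).

In case (3), we treat $p_0$ as one more general point of $Z$ and work on $\PP^1\times\PP^1$. We take for $\ell$ a ruling through $p$. By Lemma \ref{lem:gp}, curves of degree $O(\sqrt d)$ cut out $Z'$ as a scheme. Hence $L_2$ is the sum of a free bundle and $(N+4)A$, which gives (a), (b) and (c). If $L|_R$ has bidegree $(w,r)$, we remove $w-1$ curves and gain $r-1$ points for each. This finishes case (3).

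\textbf{Step V: removing the $F_j$.} In cases (1) and (2) we have reached $[\Bl_CP_1,L+R-2D,n']$, where $n'=n+c(L_1\cdot C-1)$. Suppose $c\geq2$. We remove the curves $F_j$ one at a time, using type (I) of Proposition \ref{prop:points}. The bundle $A$ is adapted to them, and (c) follows from Step II.

In case (2), $L+R$ is the sum of a free bundle and $3H$, which gives (a) and (b). In case (1), $L+R=cH+(a+1)\sum H_i$. We multiply sections of the free bundle $cH$ by monomials of tridegree $(a+1,a+1,a+1)$. While the curve over the other vertex is still blown up, we use only monomials vanishing to order two at that vertex. The monomials of order at most two at our vertex give (a). Those of order at least three give no base points outside $F_j$, except along the three axes through our vertex when $a=1$. Along these axes, monomials such as $x_1^2x_2$ have multiplicity one. This gives (b).

If $c=1$, we are in case (1) with $h=2$, and $L_1=\OO(m,m,m)-3D$. By Lemma \ref{lem:duval}(1), our class is $[P_1,L_1,n']$. The two vertices are then simply two more triple points, and they impose independent conditions.

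With $v$ vertices, we have gained $c(L_1\cdot C-1)+cv$ points in total. This equals $g$, because $L|_R$ has bidegree $(c+1,L_1\cdot C+v)$.
\end{proof}

\begin{theorem}\label{thm:P3}
There is an integer $d_0$ such that every smooth surface $X\subset\PP^3$ of degree $d\geq d_0$ is Wahl equivalent to $E(p_g(X)+1)$.
\end{theorem}
\begin{proof}
Write $(h,a,n)$ for the class $[Y,hH+a\sum H_i,n]$. By Lemma \ref{lem:duval}(1), the class of $X$ is $(d-3,1,0)$. We repeat the following rule, which uses Proposition \ref{prop:layer}.
\begin{itemize}
\item If $h\geq5$, $a\geq2$ and $n\geq6d^2$, subtract $E_1$, $E_2$ and $E_3$ in turn. This is case (2) read backwards, up to the order of the lines. It replaces $(h,a)$ by $(h-3,a+1)$ and decreases $n$ by at most $6d^2$.
\item Otherwise add $Q$, using case (1). This replaces $(h,a)$ by $(h-1,a+1)$ and increases $n$ by at most $3d^2$.
\end{itemize}
Throughout, $h+a\leq d-2$ and $h+3a\geq d$, so $\max(h,a)\geq d/4$. We have $n\leq9d^2$ until $h$ drops below $5$, and at most three steps follow. So the hypotheses of Proposition \ref{prop:layer} always hold.

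The last step is case (1) with $h=2$. It shows that $X$ has the class $[(\PP^1)^3,\OO(m_1,m_2,m_3),n]$, with $m_1=m_2=m_3\leq d$ and $n\leq18d^2$. The invariance of $\chi$ gives
\begin{equation}\label{eq:chi}
(m_1-1)(m_2-1)(m_3-1)-n=p_g(X)=\frac{(d-1)(d-2)(d-3)}6 .
\end{equation}
In particular $m_i\geq d/2$.

Write $p_g(X)=u_1u_2u_3$ with integers $(d-3)/6\leq u_i<d$. We move each $m_i$ monotonically to $u_i+1$, using case (3), which preserves \eqref{eq:chi}. Whenever some $m_i>u_i+1$ can be lowered by one while keeping $n\geq0$, we lower it. Suppose this is impossible and we have not arrived. By \eqref{eq:chi}, some $m_i$ is too large, some $m_j$ is too small, and $n<d^2$. Then we raise $m_j$ by one. The degrees stay between $d/7$ and $d$, and $n$ stays at most $18d^2$.

At the end $n=0$, by \eqref{eq:chi}. So $X$ is Wahl equivalent to a smooth ample divisor in $(\PP^1)^3$, and Theorem \ref{thm:prod} applies.
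\end{proof}

\begin{corollary}\label{cor}
Two surfaces as in Theorems \ref{thm:prod} and \ref{thm:P3} are Wahl equivalent if and only if they have the same geometric genus. As a smooth $4$-manifold, each is obtained from $E(p_g+1)$ by finitely many Fintushel--Stern rational blowdowns, blow-ups and inverses of these operations.
\end{corollary}
\begin{proof}
These surfaces have $\chi(\OO)=p_g+1$, so the two theorems give the first claim. The only Wahl singularities in our families are the $\frac1{c^2}(1,c-1)$. A $\QQ$-Gorenstein smoothing of such a point is the rational blowdown of \cite{FS} along the chain $[c+2,2,\dots,2]$ in the minimal resolution; see \cite{LP}. Smooth families preserve the diffeomorphism type, and birational maps factor into blow-ups and blow-downs.
\end{proof}

\begin{remark}
The degree has to be large only so that $O(d^2)$ triple points can be imposed freely. We do not know whether Theorem \ref{thm:P3} holds in every degree, or for complete intersections of higher codimension.
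\end{remark}

\section{Examples}

\begin{example}[A double quadric]
Let $X$ be a double cover of $\PP^1\times\PP^1$ branched along a smooth curve of bidegree $(8,8)$, so that $p_g=9$. The algorithm of Theorem \ref{thm:prod} passes through the following triples, for which $K^2=4(w-2)(b-2)-2\delta$.
\[
\begin{array}{c|ccccccc}
(w,b,\delta)&(4,4,0)&(4,5,3)&(4,6,6)&(3,6,1)&\cdots&(3,10,9)&(2,10,0)\\ \hline
K^2&16&18&20&14&\cdots&14&0
\end{array}
\]
The first two steps each smooth two points $\frac14(1,1)$. The third acquires and resolves two points $\frac1{16}(1,3)$. The omitted steps have $c=1$ and involve no Wahl singularity. The last step acquires and resolves two points $\frac1{64}(1,7)$, as in the Lee--Park example \cite{LP}. Note that $K^2$ increases before it decreases.
\end{example}

\begin{example}[One equivalence class]
The following surfaces have $p_g=36$, and so they are all Wahl equivalent to $E(37)$:
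\begin{itemize}
\item the double plane with branch curve of degree $20$, with $K^2=98$;
\item the surface of tridegree $(2,7,7)$, with $K^2=100$;
\item the surface of bidegree $(5,7)$ in $\PP^2\times\PP^1$, with $K^2=128$;
\item the surface of tridegree $(4,4,5)$, with $K^2=136$.
\end{itemize}
The canonical map has degree two for the first two surfaces, and it is an embedding for the last two.
\end{example}

\begin{example}[The first step for a surface of degree $d$]
The proof of Theorem \ref{thm:P3} starts with $c=d-4$. The surface is specialized so that it meets the quadric $Q$ in $2d$ lines and its minimal resolution contains $d-2$ disjoint chains $[d-2,2,\dots,2]$ of length $d-5$. Contracting these chains and smoothing gives a smooth model of a surface of degree $d'=d+2$. This surface is double along a curve $\Gamma$ made of two skew lines and $d-1$ transversals.

The smoothing must have $K^2=d(d-4)^2+(d-2)(d-5)$. On the other hand, $\deg\Gamma=d+1$ and $\chi(\OO_\Gamma)=3-d$, and the classical formula for a surface with a double curve gives
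\[
K^2=d'(d'-4)^2-(5d'-24)\deg\Gamma-4\chi(\OO_\Gamma).
\]
Both expressions equal $d^3-7d^2+9d+10$.
\end{example}

\end{document}
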